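\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Recovering the matrix weight of a Sturm--Liouville operator:\\
necessary and sufficient conditions and the sharp threshold of uniqueness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

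\medskip

{\bf Abstract.} We consider the equation $-Y''=\la W(x)Y$ on the half-line. The weight $W$ is a positive definite matrix, so the channels have different, variable and unknown velocities. We prove that the Weyl matrix determines a weight with one derivative in $L_2$, with no restriction on the multiplicities of the velocities. We characterize the Weyl matrices of all weights of finite energy by two explicit conditions on the spectral measure. We also show that one derivative is the exact threshold: there are two different weights, H\"older continuous with every exponent less than one, that have the same Weyl matrix and even the same monodromy matrix.

\bigskip

{\large\bf 1. Introduction and main results}

\medskip

Inverse spectral theory asks whether spectral characteristics determine a differential operator, and which characteristics can occur. For the scalar equation $-y''=\la w(x)y$ both questions are settled. By the theorems of M.G.~Krein and L.~de~Branges \cite{KK,dB}, the Weyl function determines an arbitrary mass distribution, and no smoothness is needed. For densities with one derivative in $L_2$, the data are described by a Szeg\H{o} condition and a nonlinear Plancherel identity \cite{SWG,Den}.

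The matrix theory has been developed mainly for the equation $-Y''+Q(x)Y=\la Y$. Z.S.~Agranovich and V.A.~Marchenko \cite{AM} solved the inverse scattering problem for it. G.~Freiling and V.A.~Yurko \cite{FY} proved that the Weyl matrix determines an integrable potential on the half-line. N.~Bondarenko \cite{B14} found necessary and sufficient conditions on the Weyl matrix. They include the solvability of the main equation and the integrability of the recovered potential.

In that equation all channels have the same velocity. For elastic and electromagnetic waves in stratified media, which motivate much of the theory, the velocities differ and are themselves the unknowns. Then there is no common travel time and no Gelfand--Levitan equation. Systems with a constant non-scalar leading coefficient were studied in \cite{Mal,BBI,RS,B21}. In particular, it is known from \cite{BBI} that general lower order terms of a two-velocity system are not determined by the data. A Riemann--Hilbert approach to smooth anisotropic media was given in \cite{BS}. For matrix canonical systems, the uniqueness theorems of \cite{AD} use an additional chain of inner functions.

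Here we study the problem of \cite{FY,B14} with the weight, instead of the potential, as the unknown. Consider
\begin{equation}\label{eqv}
-Y''=\la W(x)Y,\quad x>0,\qquad Y'(0)=0.
\end{equation}
A {\it weight} is a measurable Hermitian positive definite $m\times m$ matrix function such that $W$ and $W^{-1}$ are locally bounded on $[0,\iy)$. Put $C=W^{1/2}$. The eigenvalues of $C^{-1}$ are the velocities. Let $\la=\rho^2=-\ka^2$, $\ka=-i\rho$. For $\ka>0$ the equation has exactly one bounded matrix solution $\psi$ with $\psi(0)=I$. The {\it Weyl matrix} is $M(\la)=\psi'(0)^{-1}$. Objects related to a second weight $\tilde W$ carry a tilde.

\medskip
{\bf Inverse Problem 1.} Find the weight $W$ from its Weyl matrix $M(\la)$.

\begin{thm}\label{T1}
Let the weights $W$ and $\tilde W$ belong to the Sobolev class $H^1[0,\ell]$. If $M\equiv\tilde M$, then $W=\tilde W$ on $[0,\ell]$.
\end{thm}

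For a weight in $H^1_{\rm loc}[0,\iy)$, define the Hermitian matrix $\Gamma$ and the {\it energy} by
$$
C\Gamma+\Gamma C=C',\qquad \cE(W)=\int_0^\iy\tr(C^{-1}\Gamma^2)\,dx .
$$
If $W$ and $W^{-1}$ are bounded, the energy is finite exactly when $W'\in L_2$. Let $d\nu=w(s)\,ds+d\nu_{\rm sing}$ be an even nonnegative matrix measure on $\RR$, and let $C_0>0$ be a matrix. The {\it entropy} is
$$
\cS(\nu,C_0)=\frac1\pi\int_\RR\bigl(\tr(C_0w)-m-\log\det(C_0w)\bigr)ds+\frac1\pi\tr\bigl(C_0\,\nu_{\rm sing}(\RR)\bigr)\in[0,\iy].
$$

\begin{thm}\label{T2}
A matrix function $M(\la)$, $\la<0$, is the Weyl matrix of a weight $W\in H^1_{\rm loc}[0,\iy)$ with $W(0)=C_0^2$ and $\cE(W)<\iy$ if and only if
\begin{equation}\label{rep}
M(\la)=\frac1\pi\int_\RR\frac{d\nu(s)}{\la-s^2},
\end{equation}
where $\nu$ is an even nonnegative matrix measure satisfying two conditions:
\begin{enumerate}
\item $\cS(\nu,C_0)<\iy$;
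\item $\int_\RR s^{-2}\,d(\nu y,y)=\iy$ for every vector $y\ne0$.
\end{enumerate}
Such a weight is unique, and $\cE(W)=\cS(\nu,C_0)$.
\end{thm}

Both conditions are checked on the data alone. For $m=1$ this is a form of the results in \cite{SWG,Den}. The next theorem has no scalar counterpart.

\begin{thm}\label{T3}
There exist real $2\times2$ weights $W$ and $\tilde W$ on $[0,1]$ such that:
\begin{enumerate}
\item both belong to $C^\iy(0,1)$ and to $C^\alpha[0,1]$ for every $\alpha<1$;
\item $W$ is diagonal, while $\tilde W$ is not diagonal in any neighborhood of $x=0$;
\item their monodromy matrices, which map $(Y(0),Y'(0))$ to $(Y(1),Y'(1))$, coincide for all $\la\in\mathbb C$.
\end{enumerate}
In particular, after any common extension to the half-line, $M\equiv\tilde M$.
\end{thm}

Thus a coupled system and a pair of independent strings can have the same spectral data for all boundary conditions. Adding an identity block gives examples for every $m\ge2$. Theorems~\ref{T1} and~\ref{T3} locate the threshold of uniqueness exactly, both in the H\"older scale and in the scale $H^s$. We do not treat intermediate classes, such as bounded variation, or non-self-adjoint weights.

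We use several earlier ideas. Layer stripping by the Riccati equation comes from \cite{SWG}, and our equation \eqref{side} is an analogue of Simon's $A$-equation \cite{Sim}. Semicontinuity of the entropy is used as in \cite{KS}. The resonant coefficient \eqref{amp} is taken from \cite{CDS}. Gluing layers that accumulate at a point goes back to counterexamples for the Cauchy problem \cite{Pl,CJS}; see \cite{DKN} for an application of such counterexamples to the Calder\'on problem.

{\it Section~2} develops layer stripping for several velocities and proves a sum rule. Theorems~\ref{T1} and~\ref{T2} are proved in {\it Sections~3} and~{\it 4}. In {\it Section~5} we construct pairs of layers whose transfer matrices differ by unitary factors. In {\it Section~6} we amplify these factors and prove Theorem~\ref{T3}.

\bigskip

{\large\bf 2. Preliminaries}

\medskip

The letters $K$ and $c$ denote positive constants, $\dagger$ is the conjugate transpose, and $\re Z=(Z+Z^\dagger)/2$. We write $\cH^2$ for the Hardy class in the half-plane $\re\ka>0$, that is, $\im\rho>0$.

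For $\ka>0$, every solution of $Y''=\ka^2WY$ satisfies
\begin{equation}\label{conv}
(|Y|^2)''=2|Y'|^2+2\ka^2(WY,Y)\ge0 .
\end{equation}
So a bounded solution has nonincreasing norm. This gives the uniqueness and invertibility of $\psi$ and the bound $\|\psi\|\le1$. Existence follows by taking the limit of solutions that vanish at a distant point. By the bound and the uniqueness, $\psi$ and $M$ are continuous under locally uniform convergence of weights.

The {\it impedance} $Z=-\ka^{-1}\psi'\psi^{-1}$ satisfies
\begin{equation}\label{ric}
Z'=\ka(Z^2-W),\qquad M(\la)=-(\ka Z(0,\ka))^{-1}.
\end{equation}
Let $Z$ be any solution of this Riccati equation, and let $\psi'=-\ka Z\psi$, $\psi(0)=I$. For $\ka>0$,
\begin{equation}\label{green}
\ka Z(0)=\int_0^s(\psi'^\dagger\psi'+\ka^2\psi^\dagger W\psi)\,dx+\ka\,\psi(s)^\dagger Z(s)\psi(s).
\end{equation}
For $\ka=\sigma+i\xi$, the matrix $A=\re Z$ satisfies
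\begin{equation}\label{Aeq}
A'=\ka ZA+\bar\ka AZ^\dagger-\sigma(ZZ^\dagger+W)=\ka AZ+\bar\ka Z^\dagger A-\sigma(Z^\dagger Z+W).
\end{equation}
If $\sigma=0$, then $\psi^\dagger A\psi$ is constant, and $\psi^\dagger(W+Z^\dagger Z)\psi$ has derivative $\psi^\dagger W'\psi$. So on an interval where $W^{-1}$ is bounded, an inequality $W+Z^\dagger Z\le K_0A$ at one point implies
\begin{equation}\label{flux}
W+Z^\dagger Z\le K_0\exp\Bigl(K\int\|W'\|\,dx\Bigr)A
\end{equation}
at all points. This bounds $Z$ and $A^{-1}$ on the imaginary axis. If $Z$ is bounded and analytic for $\sigma>0$, the same bounds hold there by the maximum principle.

A {\it layer} is a $C^\iy$ weight that is constant for large $x$. Its impedance is analytic and bounded for $\sigma\ge0$, and $A>0$. It has the WKB expansion
$$
Z\sim C+\Gamma\ka^{-1}+r_2\ka^{-2}+\dots,\qquad \Gamma'=\Gamma^2+Cr_2+r_2C,
$$
uniformly in $x$ and $\sigma\ge-1$. The argument is recalled in the proof of Lemma~\ref{L3}.

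Let $X^k$ be the space of Hermitian matrix functions $v(t)$, $t>0$, with the norm $\|v\|_{(k)}=\sum_{j\le k}\|(1+t)v^{(j)}\|_{L_2}$, and let $X^\iy=\bigcap_kX^k$. Put $\hat v=\int v(t)e^{-\ka t}dt=\int v(t)e^{i\rho t}dt$. For a layer, the expansion gives $Z=C+\hat b$ with $b(x,\cdot)\in X^\iy$ and $b(x,0)=\Gamma(x)$. We look for another solution of the Riccati equation in the form
$$
\tilde Z=Z+\ka\hat v,\qquad \tilde C=C+v(x,0),\qquad \tilde W=\tilde C^2 .
$$
Since $\ka\hat v=v(x,0)+\widehat{v_t}$, the equation for $\tilde Z$ is equivalent to
\begin{equation}\label{side}
v_x=\tilde Cv_t+v_t\tilde C+\partial_t(b*v+v*b)+v_t*v_t,\qquad t>0,
\end{equation}
where $*$ is convolution over $(0,t)$.

\begin{lem}\label{L1}
Let $v(0,\cdot)\in X^\iy$ and $\tilde C(0)>0$. Then \eqref{side} has a solution that is smooth in $x$ with values in $X^\iy$. It continues as long as $\|v\|_{(2)}$ and $\tilde C^{-1}$ stay bounded. All its derivatives are bounded in terms of these bounds and the norms of $C$, $b$ and $v(0,\cdot)$.
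\end{lem}

\begin{proof}
The map $w\mapsto\tilde Cw+w\tilde C$ is symmetric and positive for the Hilbert--Schmidt product, and it does not depend on $t$. So the linear equation $w_x=\tilde Cw_t+w_t\tilde C+h$ is solved by the Fourier transform and needs no condition at $t=0$. Integration by parts gives
\begin{equation}\label{transp}
\tfrac{d}{dx}\|w\|_{(k)}\le\|h\|_{(k)} .
\end{equation}
We have $\partial_t(f*g)=f(0)g+f_t*g=fg(0)+f*g_t$ and $X^0\subset L_1$. With interpolation, this gives
\begin{gather*}
\|\partial_t(b*v)\|_{(k)}\le K\|b\|_{(k+1)}\|v\|_{(k)},\qquad
\|v_t*w_t\|_{(1)}\le K\|v\|_{(2)}\|w\|_{(1)},\\
\|v_t*v_t\|_{(k)}\le K\|v\|_{(2)}\|v\|_{(k)}\quad(k\ge2),
\end{gather*}
and the same with the factors interchanged. Use successive approximations, taking $\tilde C$ and the convolutions from the previous step. They are bounded in every $X^k$ and contract in $X^1$, on an interval controlled by $\|v\|_{(2)}$ and $\tilde C^{-1}$. Finally, \eqref{side} expresses $x$-derivatives through $t$-derivatives.
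\end{proof}

Call a solution of \eqref{ric} {\it regular} if it is the impedance of a layer or is given by Lemma~\ref{L1}, and if $A>0$ for $\sigma=0$. Put $r=Z-C$ and $U=\ka r-\Gamma$. Integrals in $\xi$ are principal values. If $f$ is analytic for $\sigma>0$, continuous up to the axis, and $f=f_1\ka^{-1}+O(\ka^{-2})$, then
\begin{equation}\label{pv}
\int_\RR f\,d\xi=\pi f_1 .
\end{equation}

\begin{lem}\label{L2}
For a regular solution and $\sigma=0$, put
$$
\cS(x)=\frac1\pi\int_\RR\bigl(\tr(C^{-1}A)-m-\log\det(C^{-1}A)\bigr)d\xi .
$$
Then $\cS'(x)=-\tr(C^{-1}\Gamma^2)$. The function $-(\ka Z(0,\ka))^{-1}$ has the form \eqref{rep} with $d\nu=\re Z(0,is)^{-1}ds$, and $\cS(0)=\cS(\nu,C(0))$. Moreover, $\|r\|^2_{\cH^2}\le K\cS(x)$, where $K$ depends only on bounds for $Z$ and $C^{-1}$.
\end{lem}

\begin{proof}
By \eqref{pv}, $\cS=\tr(C^{-1}\Gamma)-\frac1\pi\int\log\det(C^{-1}A)\,d\xi$. By \eqref{Aeq},
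$$
(\log\det(C^{-1}A))'=2\re(\ka\tr Z)-2\tr\Gamma=2\re\tr U,
$$
and the integral of this function is $2\pi\tr r_2$. Since $(C^{-1})'=-\Gamma C^{-1}-C^{-1}\Gamma$, we also have $(\tr C^{-1}\Gamma)'=2\tr r_2-\tr(C^{-1}\Gamma^2)$. This proves the first claim.

The representation \eqref{rep} is the Poisson formula for $Z^{-1}$. By \eqref{pv},
$$
\int\bigl(\tr(C\re Z^{-1})-m\bigr)d\xi=-\pi\tr(C^{-1}\Gamma),\qquad \int\log|\det(C^{-1}Z)|\,d\xi=\pi\tr(C^{-1}\Gamma).
$$
Together with $\re Z^{-1}=Z^{-1}A(Z^\dagger)^{-1}$, this gives $\cS(0)=\cS(\nu,C(0))$. The last claim holds because $s-1-\log s\ge c(s-1)^2$ for bounded $s>0$, and $\|r\|_{L_2}^2=2\|\re r\|^2_{L_2}$.
\end{proof}

\bigskip

{\large\bf 3. Uniqueness}

\medskip

\begin{proof}[Proof of Theorem~\ref{T1}]
{\bf Step 1.} Suppose the weights agree on $(0,x_0)$, where $x_0<\ell$. By \eqref{ric}, the impedances agree at $x_0$. So it suffices to prove that $W=\tilde W$ near $x=0$.

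Replace each weight by its value at $\ell$ for $x>\ell$. By \eqref{conv}, the old and the new Weyl solutions and their derivatives are $O(e^{-c\ka})$ at $x=\ell/2$ as $\ka\to+\iy$. Their Wronskian is constant on $[0,\ell]$, so $Z(0,\ka)$ changes by $O(e^{-c\ka})$.

Approximate the new weights in $H^1$ by layers. For a layer $\cS(x)\le\cE(W)$, because $\cS(x)=0$ for large $x$. So \eqref{flux} and Lemma~\ref{L2} show that $Z$, $A^{-1}$ and $\|r\|_{\cH^2}$ are bounded uniformly in $x$ and $\sigma>0$. The same holds for $\tilde W$. By the Phragm\'en--Lindel\"of theorem,
\begin{equation}\label{init}
\|\tilde Z(0,\ka)-Z(0,\ka)\|\le Ke^{-c\sigma}.
\end{equation}

{\bf Step 2.} Fix $\sigma\ge1$. Put $V=(\tilde Z-Z)/\ka$, $D=\tilde C-C$ and $\Delta=\tilde W-W=\tilde CD+DC$. Then $V'=\ka(\tilde ZV+VZ)-\Delta$. Let $e=\tr(V^\dagger\tilde A^{-1}VA^{-1})$. Use the first form of \eqref{Aeq} for $\tilde A$ and the second for $A$. All terms containing $\xi$ cancel, and we get
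$$
e'\le K\sigma e-2\re\tr(V^\dagger\tilde A^{-1}\Delta A^{-1}).
$$
The integral $E(x)=\int e\,d\xi$ is comparable to $\|V\|_{L_2}^2$. Since $V=(D+\tilde r-r)/\ka$ and $r,\tilde r\in\cH^2$, we have $\int V\,d\xi=\pi D$. Also $A^{-1}=C^{-1}+O(\|r\|)$, and likewise for $\tilde A$. Hence
$$
\int\tr(V^\dagger\tilde A^{-1}\Delta A^{-1})\,d\xi=\pi\tr(D\tilde C^{-1}\Delta C^{-1})+O(\|\Delta\|E^{1/2}).
$$
The main term is positive:
$$
\tr(D\tilde C^{-1}\Delta C^{-1})=\tr(DC^{-1}D)+\tr(D\tilde C^{-1}D)\ge c\|\Delta\|^2 .
$$
Therefore $E'+c\|\Delta\|^2\le K\sigma E$, with constants independent of $\sigma$. By \eqref{init},
$$
\int_0^\ell e^{-K\sigma x}\|\Delta\|^2dx\le KE(0)\le Ke^{-c\sigma}.
$$
Letting $\sigma\to\iy$, we find that $\Delta=0$ near $x=0$.
\end{proof}

\bigskip

{\large\bf 4. Necessary and sufficient conditions}

\medskip

The entropy has the standard variational form (cf.\ \cite{KS})
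$$
\pi\cS(\nu,C_0)=\sup_\varphi\Bigl\{\int\tr\bigl((C_0-\varphi)\,d\nu\bigr)+\int\log\det(C_0^{-1}\varphi)\,ds\Bigr\}.
$$
Here $\varphi>0$ is continuous and equals $C_0$ outside a compact set. The supremum is approached by taking $\varphi$ close to $w^{-1}$, and small on a small neighborhood of a carrier of $\nu_{\rm sing}$. So $\cS$ is convex, translation invariant and lower semicontinuous under vague convergence. Note also that, by monotone convergence, Condition~2 means $M(\la)^{-1}\to0$ as $\la\to-0$.

\begin{proof}[Proof of Theorem~\ref{T2}]
{\bf Step 1: necessity.} Choose layers $W_n\to W$ locally uniformly, with $W_n(0)=C_0^2$ and $\cE(W_n)\to\cE(W)$. By Lemma~\ref{L2}, $\cS(\nu_n,C_0)=\cE(W_n)$. Since $M_n\to M$, the measures $\nu_n$ converge vaguely to a measure $\nu$, and \eqref{rep} holds up to a constant term. This term is zero, because \eqref{green} gives $Z(0,\ka)\ge cI$ for large $\ka$. By semicontinuity,
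\begin{equation}\label{half}
\cS(\nu,C_0)\le\cE(W).
\end{equation}
As $\ka\to0$, $\psi$ tends to a bounded solution of $\psi''=0$. So $\psi'(0)\to0$, which is Condition~2.

{\bf Step 2: smooth data.} Let $\nu$ satisfy Conditions 1 and 2. Replace $\nu$ by $C_0^{-1}ds$ for $|s|>n$, convolve with an even mollifier of width $1/n$, and take a convex combination with $C_0^{-1}ds$ in the proportion $(n-1):1$. We obtain smooth even densities $w_n>0$, equal to $C_0^{-1}$ for large $|s|$. Their entropies do not exceed $\cS(\nu,C_0)$, and $M_n\to M$.

The function $Z_n=-(\ka M_n)^{-1}$ is smooth up to the imaginary axis and analytic at infinity, and it has positive real part. Hence $Z_n=C_*+\ka\hat v_0$ with $C_*=Z_n(0)>0$, $v_0\in X^\iy$ and $C_*+v_0(0)=C_0$. Apply Lemma~\ref{L1} to the constant layer $C_*^2$, for which $b=0$. We get a regular solution, denoted again by $Z$, and a weight $W_n=C^2$ on a maximal interval $[0,\ell_n)$. By Lemma~\ref{L2},
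\begin{equation}\label{apri}
\int_0^{\ell_n}\tr(C^{-1}\Gamma^2)\,dx\le\cS(\nu,C_0).
\end{equation}

{\bf Step 3: continuation.} We claim that if $\ell_n<\iy$, then $C$ or $C^{-1}$ is unbounded. Assume the contrary. Then $\Gamma\in L_2(0,\ell_n)$. By \eqref{flux} and Lemma~\ref{L2}, $Z$, $A^{-1}$ and $\|r\|_{\cH^2}$ are bounded. The function $U=\widehat{v_{tt}}$ satisfies
$$
U'=\ka(ZU+UC)+U\Gamma-(Cr_2+r_2C).
$$
For $\sigma=0$ and $e=\tr(U^\dagger A^{-1}U)$, formula \eqref{Aeq} gives
$$
e'=2\re\tr\bigl(U^\dagger A^{-1}(U\Gamma-Cr_2-r_2C)\bigr).
$$
Integrate in $\xi$ as in Section~3, using $\int U\,d\xi=\pi r_2$. For $E=\int e\,d\xi$ we get
$$
E'+c\|r_2\|^2\le K(1+\|\Gamma\|)E .
$$
So $r_2\in L_2(0,\ell_n)$, and then the equation for $e$ bounds $\sup_\xi\|U\|$. Now
$$
\partial_t(v_t*v_t)=\Gamma v_t+v_{tt}*v_t,\qquad \partial_t^2(v_t*v_t)=\Gamma v_{tt}+v_{tt}\Gamma+v_{tt}*v_{tt}.
$$
By Plancherel's theorem, $\|f*g\|_{(0)}\le K(\sup\|\hat f\|\,\|g\|_{(0)}+\|f\|_{(0)}\sup\|\hat g\|)$. Since $\widehat{v_t}=r$ and $\widehat{v_{tt}}=U$ are bounded, $\|v_t*v_t\|_{(2)}\le K(1+\|\Gamma\|)\|v\|_{(2)}$. By \eqref{transp}, $\|v\|_{(2)}$ is bounded. This contradicts the maximality of $\ell_n$.

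{\bf Step 4: uniform bounds.} Define $B$ by $B'=-\Gamma B$, $B(0)=C_0^{-1/2}$. Then $BB^\dagger=C^{-1}$ and $\tr(B'B'^\dagger)=\tr(C^{-1}\Gamma^2)$. By \eqref{apri}, $B$ is H\"older continuous of order $1/2$, uniformly in $n$. In particular, $C^{-1}$ is bounded on bounded sets.

Fix $x_1>0$. By Condition~2, there is $\ka>0$ such that $\|\ka Z_n(\ka)\|<1/(4x_1)$ for large $n$. Let $s<\min(x_1,\ell_n)$. Since $Z(s,\ka)\ge0$, identity \eqref{green} gives $\|\psi-I\|\le1/2$ on $[0,s]$, and then $\int_0^s\tr W_n\,dx\le K$.

Let $\beta(x)$ be the least singular value of $B(x)$. It is uniformly H\"older of order $1/2$, and $\tr W_n\ge\beta^{-4}$. As $|x-y|^{-2}$ is not integrable, the bound on the integral forces $\beta\ge c$, where $c$ does not depend on $n$ or $s$. By Step~3, $\ell_n\ge x_1$ for large $n$.

So a subsequence of $W_n$ converges, locally uniformly and weakly in $H^1_{\rm loc}$, to a weight $W$ on the whole half-line. By \eqref{apri}, $\cE(W)\le\cS(\nu,C_0)$. For $\ka>0$, the solutions $\psi_n$ satisfy $\|\psi_n\|\le1$, because $\psi_n'=-\ka Z\psi_n$ and $Z\ge0$. Their limit is a bounded solution with $\psi(0)=I$ and $\psi'(0)=M^{-1}$. Hence $M$ is the Weyl matrix of $W$. Theorem~\ref{T1} gives uniqueness, and \eqref{half} gives $\cE(W)=\cS(\nu,C_0)$.
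\end{proof}

\bigskip

{\large\bf 5. Matched layers}

\medskip

From now on $m=2$, the weights are real, and $W_0=\diag(4,1)$. Define the {\it amplitudes} $y_\pm$ of a solution by
$$
Y=C^{-1/2}(y_++y_-),\qquad Y'=i\rho\,C^{1/2}(y_+-y_-).
$$
The {\it transfer matrix} $\cT(\rho)$ of a layer maps $(y_+,y_-)$ at $x=0$ to $(y_+,y_-)$ at $x=70$. It is entire. If $W\le9I$, its exponential type is at most three times the length. For real $\rho$ it preserves $|y_+|^2-|y_-|^2$. The change $\rho\to-\rho$ interchanges $y_+$ and $y_-$, and for real $\rho$ it amounts to complex conjugation. The {\it reflection matrix} $R$ is the ratio $y_-y_+^{-1}$ for $\psi$ at $x=0$. Equivalently, $C^{-1/2}ZC^{-1/2}=(I-R)(I+R)^{-1}$ at $x=0$.

Let $\cG_a$ be the set of entire $2\times2$ functions $g$ of exponential type at most $a$ such that
$$
g(\rho)\in SU(2),\quad g(-\rho)=\overline{g(\rho)}\quad(\rho\in\RR),\qquad g(\rho)=I+O(\rho^2)\quad(\rho\to0).
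$$
Put
$$
[g]=\diag(g(\rho),g(-\rho)),\qquad \|g\|_*=\sup_{\rho\in\RR}\frac{\|g(\rho)-I\|}{1+\rho^2}.
$$
For $g\in\cG_1$, the Phragm\'en--Lindel\"of theorem gives $\|g-I\|\le K\|g\|_*|\rho|^2$ in the strip $|\im\rho|\le2$.

A {\it model layer} is $W=\diag(p,1)$, where $1\le p\le5$, $p=4$ for $x\le6$, and $p$ is constant for $x\ge11$. For it $R=\diag(R_1,0)$. Let $N$ be a large parameter. We call a model layer {\it admissible} if $p=4$ for $x\ge11$ and, with $n=N$ or $n=N^2$,
$$
|p-4|\le\tfrac14,\qquad |p'|\le10^5\log N,\qquad |p^{(j)}|\le K_jn^j\quad(j\ge1).
$$
Below, constants do not depend on $N$. The exponents in the bounds $N^{O(1)}$ do not depend on the constants $K_j$. Put $\psi_2=e^{i\rho x}$. Let $\psi_1$ solve $-y''=\rho^2py$, equal $e^{2i\rho x}+R_1e^{-2i\rho x}$ for $x\le6$, and be proportional to $e^{2i\rho x}$ for $x\ge11$.

\begin{lem}\label{L3}
An admissible layer has the following properties on $[0,70]$.

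(a) The transfer matrices between any two points are $N^{O(1)}$ for $|\im\rho|\le1$. For real $\rho$, so are $\psi_1$, $1/\psi_1$, $\partial_\rho\psi_1$, $\partial_\rho R_1$ and $(1-|R_1|)^{-1}$.

(b) $|R_1|\le K_j|\rho|^{-j}$ for every $j$, if $|\rho|\ge n^2$ and $|\im\rho|\le1$.

(c) $\|b\|_{(k)}\le K_kN^{O_k(1)}$ for every $k$.
\end{lem}

\begin{proof}
The logarithmic derivative of $|Y'/\rho|^2+(WY,Y)$ is at most $K(|p'|+|\im\rho|)$ in modulus. This bounds the transfer matrices, and Cauchy's formula bounds their derivatives in $\rho$. For real $\rho$, $R_1$ is a ratio of two entries of the transfer matrix, with denominator of modulus $(1-|R_1|^2)^{-1/2}\ge1$. Together with \eqref{flux}, this gives (a).

Let $r_j$ be the WKB coefficients of $Z_{11}$, with $r_0=\sqrt p$. Then $|r_j|\le K_jn^j$ and $|r_1|\le K\log N$, and $r_j=0$ outside $(6,11)$ for $j\ge1$. For $|\rho|\ge n^2$, the remainder $\varrho=Z_{11}-\sum_{j\le k}r_j\ka^{-j}$ satisfies
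$$
\varrho'=\bigl(2\ka\sqrt p+O(\log N)+\ka\varrho\bigr)\varrho+O(n^{k+1}|\rho|^{-k}),\qquad\varrho(11)=0.
$$
Integrate backwards, with $\re\ka\ge-1$ and $k$ large. A continuity argument gives $|\varrho|\le K_k|\rho|^{-k/2+O(1)}$. At $x=0$ this is (b). It also gives the expansion of $Z$ with polynomial bounds, which can be differentiated in $\rho$ by Cauchy's formula. With (a) and Plancherel's theorem, we get (c).
\end{proof}

The next lemma bounds the inverse of the linearized problem by a power of $N$.

\begin{lem}\label{L4}
Let the layer be admissible, and let $s\le70$. Let $\om\in C^\iy[0,s]$ be real and vanish to infinite order at $0$. Suppose that
$$
F(\rho)=\int_0^s\om\,\psi_i\psi_j\,dx+\psi_i(s)\psi_j(s)V(\rho),\qquad V\in\cH^2 .
$$
Then $\sup|\om|^2\le N^{O(1)}\|F\|_{L_2}\sup|\om'|$. If $i\ne j$, then also $\|\om\|_{L_2}\le N^{O(1)}\|F\|_{L_2}$.
\end{lem}

\begin{proof}
Put $\tau(x)=\int_0^x\sqrt p$. By Landau's inequality $\|f'\|_\iy^2\le4\|f\|_\iy\|f''\|_\iy$ on $(-\iy,s]$, the first claim follows from a bound $N^{O(1)}\|F\|_{L_2}$ for the primitive of $\om$ or of $\om/\sqrt p$.

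{\it The case $i\ne j$.} Extend $\om$ to a function in $C_0^\iy(\RR)$ that vanishes for $x\le0$. Let $u$ solve
\begin{equation}\label{wave}
u_{xx}-p\,u_{tt}=\om(x)\,\delta(t-x),
\end{equation}
with $u=0$ for $t<0$. Since $p>1$, $u$ vanishes for $t\le x$ and is smooth for $t\ge x$. On the line $t=x$ we have $u_x=-u_t$ and $\om=(1-p)u_t$.

For $x\le0$, $u=k(t+2x)$. The Wronskian of $\hat u$ and $\psi_1$ gives $4i\rho\hat k=\int_0^\iy\om\psi_1\psi_2\,dx$. This differs from $F$ by an element of $e^{i\rho(s+\tau(s))}\cH^2$. So the $L_2$ norm of $k'$ on $(0,s+\tau(s))$ is at most $K\|F\|_{L_2}$.

The form $e=u_x^2+pu_t^2+3u_xu_t$ is positive definite. With $l=2pu_xu_t+\frac32(u_x^2+pu_t^2)$, we have $e_x=l_t+p'u_t^2$ for $t>x$. Moreover,
$$
l+e=\tfrac12(p-1)u_t^2\ \text{ on }t=x,\qquad l-\sqrt p\,e=(\tfrac32-\sqrt p)(u_x-\sqrt p\,u_t)^2\le0 .
$$
Hence $E(x)=\int_x^{s+\tau(s)-\tau(x)}e\,dt$ satisfies $E'+c\,\om^2\le K|p'|E$. Gronwall's inequality gives the $L_2$ bound.

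{\it The case $i=j=1$.} Let $\chi$ be the solution equal to $e^{-2i\rho x}$ for $x\le6$. The function $\chi(x)\psi_1(y)-\psi_1(x)\chi(y)$ is entire and odd in $\rho$. For $x\le s$,
$$
\chi(x)^2F=\int_0^x\om(y)\bigl(\chi(x)\psi_1(y)-\psi_1(x)\chi(y)\bigr)^2dy+H(\rho),
$$
where
$$
H=2\chi(x)\psi_1(x)\int_0^x\om\chi\psi_1\,dy-\psi_1(x)^2\int_0^x\om\chi^2dy+\chi(x)^2\Bigl(\int_x^s\om\psi_1^2\,dy+\psi_1(s)^2V\Bigr).
$$
For $\im\rho\ge0$, the functions $\psi_1$ and $\chi$ equal $(4/p)^{1/4}e^{\pm i\rho\tau}(1+O(\rho^{-1}))$. Therefore $H-H_\iy\in\cH^2$, where
$$
H_\iy=\frac{8}{\sqrt{p(x)}}\int_0^x\frac{\om}{\sqrt p}\,dy .
$$
Divide the identity by $\rho$ and take the principal value integral over $\im\rho=1$. The even entire term vanishes at $\rho=0$ and is bounded in the strip, so it contributes zero. The term $H$ contributes $-i\pi H_\iy$. Since $F\in\cH^2$, Lemma~\ref{L3}(a) gives $|H_\iy|\le N^{O(1)}\|F\|_{L_2}$. The case $i=j=2$ is the same, with $p\equiv1$ and $\chi=e^{-i\rho x}$.
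\end{proof}

\begin{lem}\label{L5}
For every model layer $W$ there is a number $K_W$ with the following property. If $g\in\cG_1$ and $\|g\|_*\le1/K_W$, then there are a layer $\tilde W$ and a function $g^+\in\cG_{500}$ such that
\begin{equation}\label{match}
\tilde\cT\,[g]=[g^+]\,\cT .
\end{equation}
The difference $\tilde W-W$ vanishes to infinite order at $0$, vanishes for $x\ge68$, has zero integral, and satisfies $\|\tilde W-W\|_{C^1}\le K_W\|g\|_*$. Its higher derivatives are bounded in terms of those of $W$. For admissible layers, $K_W=N^{O(1)}$.
\end{lem}

\begin{proof}
{\bf Step 1: the data.} Put $\tilde R=g(-\rho)Rg(\rho)^{-1}$. This matrix is symmetric, since $g(\rho)^{-1}=g(-\rho)^T$. As $R=O(e^{-24\im\rho})$, the function $\tilde R$ is analytic and $O(e^{-22\im\rho})$ in the upper half-plane. Also $\sup\|\tilde R\|=\sup\|R\|<1$, and $R$ decays rapidly on $\RR$.

So the impedance corresponding to $\tilde R$ is $Z(0,\ka)+\ka\hat v_0$, where $v_0\in X^\iy$ is real and vanishes near $t=0$. Put $\eta=\|v_0\|_{(2)}$. Then $\eta\le K\|g\|_*$. In the admissible case, $\eta\le N^{O(1)}\|g\|_*$ by Lemma~\ref{L3}.

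Solve \eqref{side} with $v(0,\cdot)=v_0$. The equation shows that $v(x,0)$ vanishes to infinite order at $x=0$. For small $\eta$, \eqref{transp} and Gronwall's inequality give a solution on $[0,70]$ with $\|v\|_{(2)}\le K\eta$.

{\bf Step 2: a polynomial bound.} Let the layer be admissible. Suppose that the solution exists on $[0,s]$ and that $\cN=\sup_{x\le s}\|v\|_{(2)}$ is small. The only term of $\partial_t^3(b*v)$ that contains $v_{tt}$ is $\Gamma v_{tt}$. So \eqref{transp} gives
$$
\tfrac d{dx}\|v\|_{(2)}\le K(1+|p'|)\|v\|_{(2)}+N^{O(1)}\|v\|_{(1)} .
$$
We have $\int|p'|\le K\log N$ and $\|v\|_{(1)}^2\le K\|v\|_{(0)}\|v\|_{(2)}$. Therefore
\begin{equation}\label{top}
\cN\le N^{O(1)}\bigl(\eta+\sup_{x\le s}\|v\|_{(0)}\bigr).
\end{equation}
Put $\om=Cv(x,0)+v(x,0)C$, $f=(\ka\hat v)^2-v(x,0)^2$ and $\Psi=\diag(\psi_1,\psi_2)$. Then $f\in\cH^2$ and $\|f\|_{H^1(\RR)}\le K\cN^2$. By \eqref{side} at $t=0$, $\|\om'\|\le N^{O(1)}\cN$. The Riccati equations give
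\begin{equation}\label{lin}
(\Psi\hat v\Psi)'=\Psi(f-\om)\Psi .
\end{equation}
Integrate this over $[0,s]$ and apply Lemma~\ref{L4} to each entry, with $F=(\Psi\hat v\Psi)(0)+\int_0^s\Psi f\Psi\,dx$. We obtain
$$
\sup\|\om\|^2\le N^{O(1)}(\eta+\cN^2)\,\cN .
$$
Next, $\|v\|_{(0)}\le K\|\hat v\|_{H^1(-\varrho,\varrho)}+K\varrho^{-1/2}\|v\|_{(1)}$ for $\varrho\ge1$. By \eqref{lin} and Lemma~\ref{L3}(a),
$$
\|v\|_{(0)}\le N^{O(1)}\bigl(\eta+\cN^2+\varrho^{1/2}\sup\|\om\|\bigr)+K\varrho^{-1/2}\cN .
$$
Insert this into \eqref{top}, and take for $\varrho$ a power of $N$ large enough to absorb the last term. With the bound for $\om$, we get $\cN\le N^{O(1)}(\eta+\cN^2)$. By continuity in $s$, $\cN\le N^{O(1)}\eta$ on $[0,70]$, provided that $\eta$ is less than a suitable negative power of $N$.

{\bf Step 3: the perturbation ends.} Fix $x\in[68,70]$. At this point, define amplitudes by means of the constant matrix $C(x)$ of the model layer. Let $S(\rho)$ be the reflection matrix corresponding to $\tilde Z(x,\cdot)$. It is analytic in the upper half-plane, $\|S\|\le K\|v\|_{(2)}$, and $S(0)=0$. Write the scattering relations for $\tilde W$ on $[0,x]$ as
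$$
y_-(0)=R_-y_+(0)+T_-y_-(x),\qquad y_+(x)=T_+y_+(0)+R_+y_-(x).
$$
The matrices $R_\pm$, $T_\pm$ are analytic contractions for $\im\rho\ge0$. Since $\tilde W\ge I/4$, finite speed of propagation gives $\|T_\pm\|\le e^{-x\im\rho/2}$. Hence
$$
\tilde R-R_-=T_-S(I-R_+S)^{-1}T_+,\qquad \|\tilde R-R_-\|\le2\sup\|S\|\,e^{-x\im\rho}.
$$
Take the matrix solution for $W$ with amplitudes $(I,0)$ at $x=11$. Apply $[g]$ to its amplitudes at $0$, and call the result $(P,Q)$. Then $P$ and $Q$ are entire of type at most $34$, and $\tilde R=QP^{-1}$. They are bounded on $\RR$, by $N^{O(1)}$ in the admissible case. Write $f^\sharp(\rho)=f(-\rho)$. Conservation of $|y_+|^2-|y_-|^2$ and the symmetry of $\tilde R$ give $P^\sharp-\tilde RQ^\sharp=(P^T)^{-1}$.

Let $\rho$ be real. The solution for $\tilde W$ with amplitudes $(Q^\sharp,P^\sharp)$ at $0$ satisfies $y_+=S^\sharp y_-$ at $x$. The scattering relations give
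\begin{align*}
S^\sharp&=R_++T_+Q^\sharp(P^\sharp-R_-Q^\sharp)^{-1}T_-\\
&=R_++T_+Q^\sharp\bigl(I+P^T(\tilde R-R_-)Q^\sharp\bigr)^{-1}P^TT_- .
\end{align*}
Since $x\ge2\cdot34$ and $S$ is small, the last expression is analytic and bounded in the upper half-plane. So $S$ extends to a bounded entire function, and $S\equiv0$. Thus $\tilde W=W$ on $[68,70]$. Extend $\tilde W$ by a constant. It is a layer with reflection matrix $\tilde R$.

{\bf Step 4: the function $g^+$.} By the definition of $\tilde R$, the entire function $\tilde\cT[g]\cT^{-1}$ preserves the subspace $y_-=0$. By the symmetry $\rho\to-\rho$, it has the form $[g^+]$. Here $g^+$ is unitary on $\RR$, satisfies $g^+(-\rho)=\overline{g^+(\rho)}$, and has type at most $421$. In the variables $(Y,Y'/(i\rho))$,
$$
[g^+]=I+i\rho\begin{pmatrix}0&0\\ \int(\tilde W-W)\,dx&0\end{pmatrix}+O(\rho^2).
$$
This is block diagonal in the amplitudes only if the integral vanishes. So $g^+=I+O(\rho^2)$. The function $\det g^+$ has exponential type and no zeros, and therefore equals $1$.
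\end{proof}

\bigskip

{\large\bf 6. Failure of uniqueness}

\medskip

The factor $g$ measures the discrepancy between two media. The next lemma shows that a weakly oscillating layer can amplify it and move it to a lower frequency.

\begin{lem}\label{L6}
There is an absolute constant $k_0$ such that the following holds for large $N$. Let $0<\eps\le N^{-k_0}$, $1\le\zeta\le N$ and $\eps^+=N^{120}\eps$. Let $g\in\cG_1$ satisfy
\begin{equation}\label{hyp}
|g_{12}(N)|\ge\eps,\qquad\|g\|_*\le N^{120}\eps .
\end{equation}
Then there is an admissible layer $W$ for which the objects of Lemma~\ref{L5} satisfy
$$
|g^+_{12}(\zeta)|\ge\eps^+,\qquad\|g^+\|_*\le N^{60}\eps^+ .
$$
Both $W-W_0$ and $\tilde W-W_0$ are $O(N^{-1}\log N)$, and their derivatives are $O(\log N)$.
\end{lem}

\begin{proof}
Fix a real even function $\vartheta\in C_0^\iy(-1,1)$ with $\hat\vartheta=1+O(\rho^J)$. The absolute constant $J$ is chosen in Step~4. Define $\Phi$ by
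$$
-\rho^2\hat\Phi=\phi,\qquad \phi(\rho)=g_{12}(\rho)\,\hat\vartheta(\rho/N^5).
$$
Then $\Phi$ is real, smooth and supported in $[-1.1,1.1]$. Also $|\hat\Phi(N)|\ge\eps/(2N^2)$ and $|\hat\Phi|\le K_j\eps^+(1+|\rho|/N^5)^{-j}$ for all $j$. Put $\mu=N^{-40}$ and $\Lambda=N^{41}\eps^+$.

{\bf Step 1: amplification.} Fix $\gamma_0\in C_0^\iy(6,7)$ with $0\le\gamma_0\le2$ and $\int\gamma_0=1$. For $0\le\theta\le1$, put $\gamma=500\,\theta\gamma_0\log N$ and
\begin{equation}\label{amp}
p_\theta=4+\frac{4\gamma}N\sin4Nx-\frac{\gamma'\cos^22Nx+\gamma^2\cos^42Nx}{N^2}.
\end{equation}
This layer is admissible with $n=N$. The equation $-y''=N^2p_\theta y$ has the solution
$$
y=\cos2Nx\cdot\exp\int_0^x\gamma(s)\cos^22Ns\,ds .
$$
Let the solution of $-y''=\rho^2p_\theta y$ that equals $e^{2i\rho x}$ for $x\le6$ be $\alpha e^{2i\rho x}+\beta e^{-2i\rho x}$ for $x\ge7$. For real $\rho$, $|\alpha|^2-|\beta|^2=1$ and $|\beta/\alpha|=|R_1|$. For $\theta=1$, the explicit solution gives $2|\beta(N)|+1\ge N^{500/3}$, so $|\beta\hat\Phi|(N)>\Lambda$. For $\theta=0$, $\beta\equiv0$. By continuity and Lemma~\ref{L3}(b), we can fix $\theta$ so that
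\begin{equation}\label{size}
\sup_\RR|\beta\hat\Phi|=\Lambda,\qquad |\beta\hat\Phi|\le K_j\Lambda|\rho|^{-j}\quad(|\rho|\ge N^2).
\end{equation}

{\bf Step 2: the linear problem.} Let $p=p_\theta+\mu h$, where $h\in C_0^\iy(7,11)$ is real and $|h^{(j)}|\le K_jN^{2j+12}$. This layer is admissible with $n=N^2$. Solve $u_{xx}=pu_{tt}$ as an evolution in $x$, starting from $u=\Phi(t-2x)$ for $x\le6$. At $x=7$ the support lies in $8\le t\le16$. For $x\ge7$, solve in the domain $t>x$ with the boundary condition $u(x,x)=0$. This mixed problem has a smooth solution, since $p>1$ and the data vanish near the corner.

Extend $u$ by zero to $t<x$ for $x\ge7$. Then \eqref{wave} holds with $\om=(1-p)u_t(x,x+0)$ for $x\ge7$ and $\om=0$ for $x\le7$. At $x=11$ the support lies in $t\le25$. Hence for $x\ge16$ we have $\om=0$ and $u=f(t-2x)$, with $f$ supported in a fixed bounded interval.

Let $u_0,\om_0,f_0$ correspond to $h=0$. Put $\hat k=\beta\hat\Phi$. The function $k$ is supported in $[22,30]$. For $t>x\ge7$,
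$$
u_0=f_0(t-2x)+k(t+2x),\qquad \hat f_0=\alpha\hat\Phi-\widehat{k(-3\,\cdot)},\qquad \om_0(x)=-12k'(3x).
$$
By \eqref{size}, $|\om_0^{(j)}|\le K_jN^{2j+4}\Lambda$. By Poincar\'e's inequality, $\|\om_0'\|_{L_2}\ge c\Lambda$. The derivatives of $u_0$ of order at most two are bounded by $KN^{15}\Lambda$. The difference $u-u_0$ solves the mixed problem with zero data and source $\mu h\,\partial_t^2u_0$, and $|p'|\le1$ for $x\ge7$. The energy $e$ from Lemma~\ref{L4} therefore gives
\begin{equation}\label{pert}
\|(u-u_0)(x,\cdot)\|_{L_2}\le K\mu N^{27}\Lambda,\qquad \sup_\RR|\hat f|\le KN^{15}\Lambda .
\end{equation}

{\bf Step 3: lowering the frequency.} The function
$$
z(x,t)=e^{i\zeta(t-2x)}-e^{-i\zeta(t+2x)/3}
$$
satisfies $z_{xx}=4z_{tt}$ and vanishes for $t=x$. For $x\ge7$, the integral $\int_x^\iy(u_xz-uz_x)\,dt$ has derivative $\mu h\int_x^\iy uz_{tt}\,dt$. Its value at $x=7$ does not depend on $h$, and for $x\ge16$ it equals $4i\zeta\hat f(\zeta)$. By \eqref{pert},
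\begin{equation}\label{shift}
4i\zeta\bigl(\hat f(\zeta)-\hat f_0(\zeta)\bigr)=\mu\int h\,\Theta\,dx+O(\mu^2N^{39}\zeta^2\Lambda),\qquad\Theta=\int_x^\iy u_0z_{tt}\,dt .
\end{equation}
Write $\Theta=-\zeta^2(\Theta_1-\Theta_2/9)$, where $\Theta_1=e^{-2i\zeta x}\hat u_0(x,\zeta)$ and $\Theta_2=e^{-2i\zeta x/3}\hat u_0(x,-\zeta/3)$. Since $\hat u_0''+4\rho^2\hat u_0=\om_0e^{i\rho x}$ for $x\ge7$, we have
$$
\partial(\partial+4i\zeta)\Theta_1=\partial(\partial+\tfrac43i\zeta)\Theta_2=\om_0e^{-i\zeta x},\qquad \partial=d/dx .
$$
So the operator $\mathcal L=\partial(\partial+4i\zeta)(\partial+\frac43i\zeta)$ satisfies
$$
\mathcal L\Theta=-\tfrac89\zeta^2e^{-i\zeta x}\om_0' .
$$
Put $h_*=\Lambda^{-1}\mathcal L^t(e^{i\zeta x}\om_0')$, where $\mathcal L^t$ is the formal transpose. This function has the support and the bounds required in Step~2, and
$$
\Bigl|\int h_*\Theta\,dx\Bigr|=\tfrac89\zeta^2\Lambda^{-1}\|\om_0'\|_{L_2}^2\ge c\,\zeta^2\Lambda .
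$$
By \eqref{shift}, at least one of the three choices $h=0$, $h=\re h_*$, $h=\im h_*$ gives
\begin{equation}\label{low}
|\hat f(\zeta)|\ge c\mu\Lambda=cN\eps^+ .
\end{equation}
We fix this choice and put $W=\diag(p,1)$.

{\bf Step 4: the nonlinear error.} Apply Lemma~\ref{L5}. Then $\|\tilde W-W\|_{C^1}\le N^{O(1)}\eps$, which gives the last assertion of the lemma if $k_0$ is large. Let $\rho$ be real, and let $e_2=(0,1)^T$. Let $\tilde Y$ be the solution for $\tilde W$ with amplitudes $(ge_2,0)$ at $x=0$. By \eqref{match}, its amplitudes at $x=70$ are $(e^{70i\rho}g^+e_2,0)$.

The transfer matrices of $\tilde W$ are $N^{O(1)}$, as in Lemma~\ref{L3}(a). Hence
$$
|\tilde Y-e^{i\rho x}e_2|\le N^{O(1)}\min\bigl(1,\eps(1+\rho^2)\bigr)\le N^{O(1)}\eps^{1/2}(1+|\rho|).
$$
It follows that
\begin{equation}\label{duh}
\tilde Y''+\rho^2W\tilde Y=-\rho^2\bigl((\tilde W-W)e_2e^{i\rho x}+E\bigr),\qquad|E|\le N^{O(1)}\eps^{3/2}(1+|\rho|).
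\end{equation}
Take the second component and use $\int(\tilde W-W)\,dx=0$. Variation of constants gives
\begin{equation}\label{g22}
|g^+_{22}-g_{22}|\le N^{O(1)}\eps^{3/2}(1+\rho^2).
\end{equation}

For the first component, put $y=\tilde Y_1+\rho^2\hat u/\sqrt2$ and $D=\tilde W_{12}-\om/\sqrt2$. By \eqref{wave} and \eqref{duh},
\begin{equation}\label{diff}
y''+\rho^2py=-\rho^2(De^{i\rho x}+E_1).
\end{equation}
The amplitudes of $y$ are $(g_{12}-\phi,0)$ at $x=0$, and $(e^{70i\rho}g_{12}^++e^{140i\rho}\rho^2\hat f,0)$ at $x=70$. Let $F=\int D\psi_1\psi_2\,dx$. The Wronskian of $y$ and $\psi_1$ gives
$$
|F|\le K|g_{12}-\phi|\,|R_1/\rho|+N^{O(1)}\eps^{3/2}(1+|\rho|).
$$
The first term has $L_2$ norm at most $N^{O(1)-J}\eps$. This follows from the choice of $\vartheta$ for $|\rho|\le N^4$, and from Lemma~\ref{L3}(b) for $|\rho|\ge N^4$.

We also have $|F|\le N^{O(1)}\eps/|\rho|$. Indeed, the Wronskian of $\hat u$ and $\psi_1$ shows that the part of $F$ containing $\om$ is a constant multiple of $\rho\hat\Phi R_1$. In the part containing $\tilde W_{12}$, integrate by parts using
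$$
\bigl(e^{i\rho x}(\psi_1'-i\rho\psi_1)\bigr)'=\rho^2(1-p)\psi_1e^{i\rho x}.
$$
Use the first bound for $|\rho|\le\eps^{-1/4}$ and the second for $|\rho|\ge\eps^{-1/4}$. By Lemma~\ref{L4},
$$
\|D\|_{L_2}\le N^{O(1)}\bigl(\eps^{9/8}+N^{-J}\eps\bigr).
$$
Now choose $J$, and then $k_0$, large enough. Variation of constants in \eqref{diff} gives
$$
|g^+_{12}+e^{70i\rho}\rho^2\hat f|\le\begin{cases}\eps(1+\rho^2),&|\rho|\le N^4,\\ K\eps^+\rho^2,&|\rho|\ge N^4.\end{cases}
$$
In the second line we used that $\cT$ is bounded for $|\rho|\ge N^4$, by Lemma~\ref{L3}(b). With \eqref{low}, we get $|g_{12}^+(\zeta)|\ge\eps^+$. In $SU(2)$ we have $\|g^+-I\|^2=|g^+_{12}|^2+|g^+_{22}-1|^2$. So \eqref{pert} and \eqref{g22} give $\|g^+\|_*\le KN^{56}\eps^+\le N^{60}\eps^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
{\bf Step 1: a finite cascade.} Put
$$
N_n=2^{n^2},\qquad\eps_n=\prod_{k\le n}N_k^{-120},\qquad\ell_n=500^{-n},\qquad x_n=70\sum_{k\ge n}\ell_k .
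$$
For large $n$ we have $\eps_n\le N_n^{-k_0}$ and $N_n\le N_{n-1}^2$. Suppose that $g_n\in\cG_1$ satisfies \eqref{hyp} with $(N_n,\eps_n)$. Apply Lemma~\ref{L6} with $\zeta=N_{n-1}/500$. Then $g_{n-1}(\rho)=g^+(\rho/500)$ belongs to $\cG_1$ and satisfies \eqref{hyp} with $(N_{n-1},\eps_{n-1})$. Compress the two layers by the factor $\ell_n$ and place them on $[x_{n+1},x_n]$. Their transfer matrices there satisfy
$$
\tilde\cT\,[g_n(\ell_n\rho)]=[g_{n-1}(\ell_{n-1}\rho)]\,\cT .
$$

The process can be started at any large $n$. Put
$$
G(\rho)=\begin{pmatrix}\cos\eps_n&e^{i\pi\rho/N_n}\sin\eps_n\\-e^{-i\pi\rho/N_n}\sin\eps_n&\cos\eps_n\end{pmatrix},\qquad g_n=G(\rho)G(0)^{-1}G(-\rho)G(0)^{-1}.
$$
Then $g_n\in\cG_1$ and $\|g_n\|_*\le K\eps_n$. Also $g_n(N_n)=G(0)^{-4}$, so \eqref{hyp} holds.

Fix a model layer $W^{\rm end}$ with $p=1$ for $x\ge11$. Fix $n_0$ so large that the above applies for $n>n_0$, and that $N_{n_0}^{120}\eps_{n_0}\le1/K_{W^{\rm end}}$. Given $n_1>n_0$, set both weights equal to $W_0$ on $[0,x_{n_1+1}]$. Start the process at $n_1$ and run it for $n=n_1,\dots,n_0+1$. On $[x_{n_0+1},x_{n_0}]$, use Lemma~\ref{L5} with $W^{\rm end}$ and $g_{n_0}$. We obtain two smooth weights on $[0,x_{n_0}]$, both equal to $I$ near the right end.

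{\bf Step 2: the limit.} On $[x_{n+1},x_n]$, $n>n_0$, both weights differ from $W_0$ by $O(n^2/N_n)$, and their derivatives are $O(n^2\ell_n^{-1})$. They equal $W_0$ at the ends of this interval. For each $\alpha<1$, their H\"older seminorms on it are $O(n^2N_n^{\alpha-1}\ell_n^{-\alpha})$, which tends to zero. So the weights are bounded in $C^\alpha[0,x_{n_0}]$, uniformly in $n_1$. By Lemma~\ref{L5}, all their derivatives are uniformly bounded on each fixed interval $[x_{n+1},x_n]$.

Let $n_1\to\iy$ along a subsequence for which the weights, all the functions $g_n$ and the final factor converge. This is possible because each $\cG_a$ is compact. The initial factor $g_{n_1}(\ell_{n_1}\rho)$ tends to $I$ locally uniformly. The limit weights $W$, $\tilde W$ are smooth for $x>0$ and belong to every $C^\alpha$, and $W$ is diagonal. Their transfer matrices satisfy
$$
\tilde\cT=[g_n(\ell_n\rho)]\,\cT\ \text{ over }[0,x_{n+1}]\quad(n\ge n_0),\qquad \tilde\cT=[g]\,\cT\ \text{ over }[0,x_{n_0}],
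$$
where $g$ belongs to some $\cG_a$. The off-diagonal entry of $g_n$ is at least $\eps_n$ in modulus at the point $N_n$. So $\tilde W$ is not diagonal on any of the intervals $[0,x_{n+1}]$.

{\bf Step 3: removing the factor $g$.} Let $\ell=x_{n_0}$ and $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Extend the weights to $[\ell,2\ell]$ by
$$
W(x)=\Omega W(2\ell-x)\Omega^{-1},\qquad\tilde W(x)=\Omega\tilde W(2\ell-x)\Omega^{-1}.
$$
The extensions are smooth at $\ell$, and $W$ remains diagonal. The map $Y(x)\mapsto\Omega Y(2\ell-x)$ takes solutions to solutions. On amplitudes it acts by $\Sigma(y_+,y_-)=(\Omega y_-,\Omega y_+)$. Hence the transfer matrices over $[0,2\ell]$ are
$$
\Sigma\cT^{-1}\Sigma^{-1}\cT\qquad\text{and}\qquad\Sigma\cT^{-1}[g]^{-1}\Sigma^{-1}[g]\,\cT .
$$
Since $\det g=1$ and $g(-\rho)=(g(\rho)^T)^{-1}$, we have $g(\rho)\Omega=\Omega g(-\rho)$. So $[g]$ commutes with $\Sigma$, and the two matrices coincide. The weights agree at both endpoints, so the monodromy matrices coincide as well. It remains to rescale $[0,2\ell]$ to $[0,1]$.
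\end{proof}

\end{document}
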